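\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqs}{\mathbb{F}_{q^2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Rate-Optimal Streaming Codes from the BCH Bound:\\ A Short Proof, and Linear Field-Size for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming code must return each erased packet within $\tau$ time slots, over a channel whose erasures in any window are either at most $a$ in number or form a burst of length at most $b$. Krishnan, Shukla and Kumar proved that for all $a\le b\le\tau$ and every prime power $q\ge\tau+1$, the optimal rate is attained by diagonally embedding a block code over $\fqs$. We give a short, self-contained proof of this theorem. The block code is given by one polynomial formula. It is verified by one lemma, which counts the terms of a polynomial and applies the BCH bound. The same lemma also yields rate-optimal streaming codes over $\fq$ itself, for all parameters and with no increase in packet length, if one allows parity symbols to mix neighboring diagonals.
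\end{abstract}

\section{Introduction}

In interactive communication, a packet that arrives late is as good as lost, and there is often no time to ask for it again. The sender must then protect the stream with an erasure code that respects a decoding deadline. Losses in a network occur both singly and in bursts, so the code has to withstand both kinds. The best rate of such a \emph{streaming code} is known, and it can be attained over a field whose size is quadratic in the deadline. This paper gives a short explanation of why.

\subsection{Earlier Work on Streaming Codes}

Martinian and Sundberg \cite{MS} posed the problem of correcting a burst of $b$ erasures with delay $\tau$. Martinian and Trott \cite{MT} solved it for all $b\le\tau$ by placing the codewords of a block code along the diagonals of the packet stream. Badr et al.\ \cite{Badr} introduced the sliding-window channel, which may instead erase $a$ arbitrary packets, and bounded the achievable rate. The bound was shown to be tight in \cite{Fong,KK}, over fields that are in general exponentially large. A further construction, for rates of at least $\frac12$, appears in \cite{Dud}.

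Krishnan, Shukla and Kumar \cite[Theorem IV.1]{KSK} brought the field-size down to $q^2$, where $q\ge\tau+1$. Their Construction A is a parity-check (p-c) matrix with some entries left free. They check four conditions on this matrix and on its shortened versions, and obtain the free entries from the Combinatorial Nullstellensatz. Two explicit constructions followed. Domanovitz, Fong and Khisti \cite{DFK} bring the generator matrix of an MDS code to banded form, overwrite one corner, and study the MDS codes generated by overlapping submatrices. Vajha et al.\ \cite{Vajha} fill a variant of Construction A with a recursively defined matrix, and treat bursts in several cases according to their location. Linear field-size has been attained for restricted parameter ranges \cite{KSK,Simple,SDE}. Table~\ref{tab:codes} lists constructions that cover all parameters.

\begin{table}[h]
\centering
\begin{tabular}{||l|c|c|c||}
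\hline\hline
Streaming Code & Field-Size & Explicit? & Diagonal Embedding?\\
\hline\hline
Fong et al.\ \cite{Fong} & $\sim2\binom{\tau+1}{a}$ & No & Yes\\ \hline
Krishnan and Kumar \cite{KK} & exponential in $\tau$ & Yes & Yes\\ \hline
Krishnan, Shukla and Kumar \cite{KSK} & $q^2$, \ $q\ge\tau+1$ & No & Yes\\ \hline
Domanovitz et al.\ \cite{DFK} & $q^2$, \ $q\ge\tau+b-a$ & Yes & Yes\\ \hline
Vajha et al.\ \cite{Vajha} & $q^2$, \ $q\ge\tau$ & Yes & Yes\\
\hline\hline
Section~\ref{sec:quad} (present paper) & $q^2$, \ $q\ge\tau+1$ & Yes & Yes\\ \hline
Section~\ref{sec:lin} (present paper) & $q$, \ $q\ge\tau+1$ & Yes & No\\
\hline\hline
\end{tabular}
\caption{Rate-optimal streaming codes valid for all $a\le b\le\tau$. Here $q$ is a prime power.}
\label{tab:codes}
\end{table}

\subsection{Contributions of the Present Paper}

We reprove the main theorem of \cite{KSK} with the same parameter range, block length, dimension and field (Theorem~\ref{thm:main}). Our block code sends a polynomial $u(z)$ to
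\[
\big(\,ug\ \big|\ (u\bmod h)+\alpha\,(u\bmod z^{\deg h})\,\big),
\]
where $g$, $h$ and $gh$ are generator polynomials of Reed--Solomon codes and $\alpha\in\fqs\setminus\fq$. The verification is Lemma~\ref{lem:key}, whose only tool is the BCH bound. It needs no search for matrix entries, no shortened or punctured codes, and no cases according to the parameters or the location of the burst.

The closest earlier construction is that of \cite{DFK}. In the monomial basis, our generator matrix has the same shape as theirs, namely a band together with a scalar matrix in the upper right corner. The use of an element outside $\fq$ against random erasures goes back to \cite{KK}, and also appears in \cite{KSK,DFK,Vajha}. Treating a burst that runs into the parity symbols as a wrap-around burst is an idea from the burst-only setting \cite{MT,HT}. What we add is the polynomial description, and in particular the parity $u\bmod h$, which turns the verification into a count of terms.

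The polynomial description also shows that a certain scalar is common to all diagonals. As a result, $\alpha$ can be replaced by a matrix over $\fq$ that has no eigenvalue in $\fq$, which gives field-size $O(\tau)$ for all parameters (Theorem~\ref{thm:lin}). We know of no earlier construction that does so with packets of $\tau+b-a+1$ symbols.

Section~\ref{sec:prelim} recalls the BCH bound, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:quad} proves the main theorem, and Section~\ref{sec:lin} presents the linear field-size code. The theorem in \cite{KSK} is worded in terms of the particular matrix of Construction A. For completeness, the appendix gives a short proof of that wording as well. Nothing else in the paper depends on it.

\section{Reed--Solomon Generator Polynomials}\label{sec:prelim}

\subsection{Notation}

We write $[i:j]=\{i,i+1,\ldots,j\}$, and $S-t=\{j-t:j\in S\}$ for a set $S$ of integers. For a polynomial $f$, the coefficient of $z^j$ is $f_j$, and $\supp(f)=\{j:f_j\ne0\}$, $\wt(f)=|\supp(f)|$. The remainder of $f$ on division by $h$ is $f\bmod h$. Coordinates are numbered from $0$.

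Throughout, $1\le a\le b\le\tau$, and
\[
k\triangleq\tau-a+1,\qquad m\triangleq b-a+1,\qquad n\triangleq k+b=\tau+m .
\]
Thus $1\le m\le k\le\tau$ and $\tau-b=k-m$. We fix a prime power $q\ge\tau+1$ and a primitive element $\omega$ of $\fq$.

\subsection{Preliminaries}

\begin{lem}[BCH bound \cite{MWS}]\label{lem:bch}
A non-zero polynomial over $\fqs$ of degree less than $\tau$ that vanishes at $d$ consecutive powers of $\omega$ has weight at least $d+1$.
\end{lem}
\begin{proof}
Suppose that its support is $\{j_1,\ldots,j_e\}$ with $e\le d$. Vanishing at $e$ consecutive powers of $\omega$ is a homogeneous linear system in the $e$ non-zero coefficients. Up to non-zero column factors, its matrix is the Vandermonde matrix of $\omega^{j_1},\ldots,\omega^{j_e}$. These elements are distinct, since $\omega$ has order $q-1\ge\tau$. So the system has only the zero solution, a contradiction.
\end{proof}

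\section{The Coding Framework and the Channel Model}\label{sec:model}

\subsection{Streaming Codes for the Sliding-Window Channel}

A streaming code over a field $\mathbb{F}$ maps message packets $\underline{s}(T)\in\mathbb{F}^k$, taken to be zero for $T<0$, to coded packets $\underline{x}(T)\in\mathbb{F}^n$. Our encoders are linear, time-invariant, causal and systematic. In particular, $\underline{x}(T)$ depends only on the message packets up to time $T$, and its first $k$ symbols are $\underline{s}(T)$. The rate is $k/n$.

In each window of $\tau+1$ consecutive time slots, the channel erases either at most $a$ packets or a single burst of at most $b$ packets. An \emph{$\{a,b,\tau\}$ streaming code} is one in which, for every such erasure pattern and every $T$, the packets received up to time $T+\tau$ determine $\underline{s}(T)$. By \cite{Badr}, the rate of any such code is at most
\begin{equation}\label{eq:bound}
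\frac{\tau-a+1}{\tau-a+1+b},
\end{equation}
and a code of this rate is called \emph{rate-optimal}. Our choice of $k$ and $n$ gives exactly this rate.

\begin{remark}[Other window lengths]
For a general window length $w>b$, the bound of \cite{Badr} is \eqref{eq:bound} with $\tau$ replaced by $\tau'=\min\{\tau,w-1\}$. An $\{a,b,\tau'\}$ streaming code serves this channel, because $\tau'\le\tau$ and every window of length $\tau'+1$ lies in one of length $w$. So nothing is lost by taking $w=\tau+1$.
\end{remark}

\subsection{A Sufficient Condition for Erasure Recovery}

The following is the column-distance and column-span criterion of \cite{Badr}.

\begin{defn}
Consider a non-zero sequence of symbols or of packets, whose first non-zero entry has index $t$. We call it \emph{well spread} if it has at least $a+1$ non-zero entries in $[t:t+\tau]$, and at least one in $[t+b:t+\tau]$.
\end{defn}

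\begin{lem}\label{lem:crit}
A streaming code whose non-zero code sequences are all well spread is an $\{a,b,\tau\}$ streaming code.
\end{lem}
\begin{proof}
Suppose that two message sequences give the same received packets up to time $T'+\tau$, but first differ at a time $T\le T'$. The difference of their code sequences has its first non-zero packet at time $T$, and all its non-zero packets in $[T:T+\tau]$ occur at erased times. This window therefore contains more than $a$ erasures, two of which are at least $b$ apart. The channel does not permit this.
\end{proof}

\subsection{Diagonal Embedding of a Block Code}

Let $\mathcal{C}$ be an $[n,k]$ linear code whose first $k$ coordinates form an information set. Its \emph{diagonal embedding} \cite{MT} is the systematic streaming code in which every diagonal
\[
\big(x_0(d),\,x_1(d+1),\,\ldots,\,x_{n-1}(d+n-1)\big),\qquad d\in\mathbb{Z},
\]
is a codeword of $\mathcal{C}$.

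\begin{lem}\label{lem:diag}
If every non-zero codeword of $\mathcal{C}$ is well spread, then its diagonal embedding is an $\{a,b,\tau\}$ streaming code.
\end{lem}
\begin{proof}
Let $\underline{x}(T)$ be the first non-zero packet of a code sequence, and pick $t$ with $x_t(T)\ne0$. The diagonal through this symbol is a codeword whose first non-zero coordinate is $t$, and its coordinate $t+i$ lies in packet $T+i$. Hence the code sequence is well spread, and Lemma~\ref{lem:crit} applies.
\end{proof}

\section{Quadratic Field-Size Construction: for All Parameter Sets}\label{sec:quad}

The block code is built in three steps. Its codewords are indexed by the polynomials $u\in\fqs[z]$ of degree less than $k$.
\begin{itemize}
\item \emph{Step-a}: Define two polynomials over $\fq$, of degrees $a-1$ and $m$, by
\[
g\triangleq\prod_{i=1}^{a-1}(z-\omega^i),\qquad h\triangleq\prod_{i=a}^{b}(z-\omega^i).
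\]
\item \emph{Step-b}: Put $r\triangleq u\bmod h$ and form the \emph{base word} $\underline{y}(u)\triangleq(ug\mid r)$. The coefficients of $ug$ occupy coordinates $[0:\tau-1]$, and $r_j$ occupies coordinate $\tau+j$ for $j\in[0:m-1]$.
\item \emph{Step-c}: Fix $\alpha\in\fqs\setminus\fq$. The codeword $\underline{c}(u)$ is obtained from $\underline{y}(u)$ by adding $\alpha u_j$ to coordinate $\tau+j$, for $j\in[0:m-1]$.
\end{itemize}
Let $\mathcal{C}$ be the set of all $\underline{c}(u)$. If $u$ has lowest term $u_tz^t$, then $t<k$ is the first non-zero coordinate of $\underline{c}(u)$, because $g(0)\ne0$. Thus $\mathcal{C}$ is an $[n,k]$ linear code, and its first $k$ coordinates form an information set.

\begin{example}\label{eg:small}
Let $\{a,b,\tau\}=\{2,3,4\}$, $q=5$ and $\omega=2$. Then $g=z+3$, $h=z^2+3z+2$ and $z^2\bmod h=2z+3$. The codewords for $u=1,z,z^2$ are the rows of
\[
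\left[\begin{array}{cccc|cc}
3&1&0&0&1+\alpha&0\\
0&3&1&0&0&1+\alpha\\
0&0&3&1&3&2
\end{array}\right].
\]
\end{example}

For a codeword that begins at coordinate $t$, Step-c changes nothing before the deadline $t+\tau$. So it is enough to understand the base words that are still too short, or too sparse, one step before the deadline.

\begin{lem}\label{lem:key}
Let $u$ be a non-zero multiple of $z^t$ of degree less than $k$, and let $r=u\bmod h$. Let $S$ be the set of non-zero coordinates of $\underline{y}(u)$ in $[t:t+\tau-1]$. Then $|S|\ge a$, and the following hold.
\begin{enumerate}
\item[(B)] If $S\subseteq[t:t+b-1]$, then $t<m$ and $r_t=u_t$.
\item[(R)] If $|S|=a$ and $u_t\ne0$, then $t<m$ and $r_t=\sigma u_t$, where $\sigma\in\fq$ depends only on the set $S-t$.
\end{enumerate}
\end{lem}
\begin{proof}
The set $S$ consists of $\supp(ug)$ together with the coordinates $\tau+j$ for which $j<t$ and $r_j\ne0$. The BCH bound gives $|S|\ge\wt(ug)\ge a$.
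\begin{itemize}
\item \emph{Burst erasures} (B): Since $\deg(ug)<t+b$, the support of $u$ lies in $I\triangleq[t:t+m-1]$. Now let $j\in\supp(r)$. If $j\ge t$, then $j\in I$, as $j<m$. If $j<t$, then $\tau+j<t+b$, which says $j+k<t+m$, and so $j+k\in I$. Hence $\supp(u-r)$, a subset of $[0:k-1]$, lies in $I$ modulo $k$, and $\wt(u-r)\le m$. But $h$ divides $u-r$, so the BCH bound forces $u=r$. This gives $t\le\deg u<m$ and $r_t=u_t$.

\item \emph{Random erasures} (R): Here $S=\supp(ug)$, so $z^t$ divides $r$. Also $r\ne0$, since a non-zero multiple of $gh$ of degree less than $\tau$ has weight greater than $b\ge a$. Hence $t\le\deg r<m$.

Write $u=u_tz^tf$, so that $f(0)=1$ and $\supp(fg)=S-t$. These two properties determine $f$, because for a second such $f'$ we would have $\wt((f-f')g)<a$, and so $f'=f$. Both properties survive raising the coefficients of $f$ to the $q$-th power, and therefore $f\in\fq[z]$. Finally, $r/z^t$ has degree less than $m$ and is congruent to $u_tf$ modulo $h$, as $h(0)\ne0$. So $r_t=\sigma u_t$, where $\sigma$ is the constant term of $f\bmod h$.\qedhere
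\end{itemize}
\end{proof}

\begin{thm}\label{thm:main}
For all $1\le a\le b\le\tau$ and every prime power $q\ge\tau+1$, the diagonal embedding of the $[\tau+b-a+1,\ \tau-a+1]$ code $\mathcal{C}$ over $\fqs$ is a rate-optimal $\{a,b,\tau\}$ streaming code.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:diag}, it suffices to show that $\underline{c}(u)$ is well spread when $u\ne0$. Let $u_tz^t$ be the lowest term of $u$. The words $\underline{c}(u)$ and $\underline{y}(u)$ agree before coordinate $t+\tau$, so the non-zero coordinates of $\underline{c}(u)$ in $[t:t+\tau-1]$ form the set $S$ of Lemma~\ref{lem:key}. If $|S|>a$ and $S\not\subseteq[t:t+b-1]$, we are done. Otherwise (B) or (R) applies. Then $t<m$, and for some $\sigma\in\fq$, coordinate $t+\tau$ of $\underline{c}(u)$ equals
\[
r_t+\alpha u_t=(\sigma+\alpha)u_t\ne0 .
\]
This coordinate lies in $[t+b:t+\tau]$, and with $S$ it makes at least $a+1$ non-zero coordinates.
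\end{proof}

\section{Linear Field-Size Construction: for All Parameter Sets}\label{sec:lin}

The extension field was needed only to ensure that $\sigma+\alpha\ne0$ for every $\sigma\in\fq$. A matrix $B$ over $\fq$ can have the analogous property that $\sigma I+B$ is always invertible. To use it, we let $B$ act across $m$ neighboring diagonals. Assume for now that $b>a$, so that $m\ge2$.

\begin{itemize}
\item \emph{Step-a}: Choose $B\in\fq^{m\times m}$ with no eigenvalue in $\fq$. For instance, the map $\xi\mapsto\xi^m-\xi$ on $\fq$ sends both $0$ and $1$ to $0$, so it misses some value $\gamma$. The companion matrix of $z^m-z-\gamma$ will then do.
\item \emph{Step-b}: Diagonally embed the base code $\{\underline{y}(u):u\in\fq[z],\ \deg u<k\}$, and call the resulting packets $\underline{\tilde x}(T)$. Let $u^{(d)}$ be the polynomial on the diagonal that starts at time $d$, and set
\[
\underline{\lambda}(T)\triangleq\big(u^{(T)}_0,\ u^{(T-1)}_1,\ \ldots,\ u^{(T-m+1)}_{m-1}\big)^{\top}.
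\]
\item \emph{Step-c}: Obtain $\underline{x}(T)$ by adding $B\underline{\lambda}(T-\tau)$ to the last $m$ symbols of $\underline{\tilde x}(T)$.
\end{itemize}
Since $g(0)\ne0$, the coefficient $u^{(d)}_j$ is a linear function of the first $j+1$ symbols on its diagonal. Thus $\underline{\lambda}(T)$ depends only on the message packets up to time $T$, and the encoder is linear, time-invariant, causal and systematic.

\begin{thm}\label{thm:lin}
For all $1\le a\le b\le\tau$ and every prime power $q\ge\tau+1$, there is a rate-optimal $\{a,b,\tau\}$ streaming code over $\fq$ with $k=\tau-a+1$ and $n=\tau+b-a+1$.
\end{thm}
\begin{proof}
If $b=a$, the non-zero codewords of a $[\tau+1,k]$ Reed--Solomon code are well spread, and Lemma~\ref{lem:diag} applies. For $b>a$, we check the condition of Lemma~\ref{lem:crit} for the code above.

Take a non-zero code sequence, and shift time so that its first non-zero packet is $\underline{x}(0)$. Then $\underline{\tilde x}(T)$ and $\underline{\lambda}(T)$ vanish for $T<0$, and $\underline{x}(T)=\underline{\tilde x}(T)$ for $T<\tau$. Let $E$ be the set of times in $[0:\tau-1]$ at which the packet is non-zero.

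For $t\in[0:k-1]$, the diagonal that starts at time $-t$ has its coordinate $t$ in packet $0$. Its polynomial $u^{(-t)}$ is a multiple of $z^t$. Call $t$ \emph{active} if $u^{(-t)}\ne0$. For an active $t$, the set $S$ of Lemma~\ref{lem:key} satisfies $S-t\subseteq E$. As $\underline{s}(0)\ne\underline{0}$, we have $u^{(-t)}_t\ne0$ for some $t$, and hence $|E|\ge a$. As in Theorem~\ref{thm:main}, it remains to prove that $\underline{x}(\tau)\ne\underline{0}$ in the following two situations.
\begin{itemize}
\item $E\subseteq[0:b-1]$: Then (B) applies to every active $t$. Put $\sigma=1$.
\item $|E|=a$: Then $S-t=E$ for every active $t$, and $0\in E$ gives $u^{(-t)}_t\ne0$. So (R) applies to every active $t$, with one and the same $\sigma\in\fq$.
\end{itemize}
In both situations every active $t$ is less than $m$, and so $\underline{\lambda}(0)\ne\underline{0}$. For $t<m$, symbol $\tau+t$ of $\underline{\tilde x}(\tau)$ is the coefficient of $z^t$ in $u^{(-t)}\bmod h$. It equals $\sigma u^{(-t)}_t$, trivially so if $t$ is not active. The last $m$ symbols of $\underline{x}(\tau)$ therefore form the vector
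\[
(\sigma I+B)\,\underline{\lambda}(0)\ne\underline{0}.\qedhere
\]
\end{proof}

\begin{remark}
Any code over $\fqs$ can be read as a code over $\fq$ with twice as many symbols per packet. Theorem~\ref{thm:lin} keeps $k$ and $n$ unchanged. For $b>a$ its code is not built as a diagonal embedding. We do not settle whether a diagonally embedded $[n,k]$ block code can attain linear field-size for all parameters.
\end{remark}

\appendices
\section{The Theorem for the P-C Matrix of Construction A}

Let $\delta\triangleq b-a\ge1$. (For $\delta=0$, Construction A is an MDS code, which is well spread as in the proof of Theorem~\ref{thm:lin}.) Let $M=[I_a\ C]$ be any $a\times(\tau+1)$ matrix over $\fq$ in which every $a$ columns are independent. The $b\times n$ matrix $H$ of \cite{KSK} imposes the checks
\begin{align}
\alpha c_i+\sum_{j=b+i}^{\tau+i}v_{i,j}\,c_j&=0,\qquad i\in[0:\delta-1],\label{eq:top}\\
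M\,(c_0+c_{\tau+\delta},\ c_1,\ \ldots,\ c_\tau)^{\top}&=\underline{0}.\label{eq:bottom}
\end{align}
Rows $[0:\delta-1]$ of $H$ are \eqref{eq:top}, and rows $[\delta:b-1]$ are \eqref{eq:bottom}. Let $M'$ be $M$ without its first row and first column, with columns indexed by $[1:\tau]$. Every $a-1$ columns of $M'$ are independent.

\begin{thm}
The $v_{i,j}$ can be chosen in $\fq$ so that the diagonal embedding of the code over $\fqs$ with p-c matrix $H$ is a rate-optimal $\{a,b,\tau\}$ streaming code.
\end{thm}

In place of the Nullstellensatz, we use the fact that each $v_{i,j}$ has to avoid at most two values. The treatment of $t<\delta$ below follows \cite{KSK}.

\begin{proof}
\emph{Choice of the entries.} Let $D_{i,j}$ be the minor of $H$ on rows $[0:i]\cup[\delta:b-1]$ and columns $[j-a-i:j]$. Choose the $v_{i,j}$ in lexicographic order. Given the earlier choices, $D_{i,j}$ is an affine function of $v_{i,j}$. Its slope is $\pm D_{i-1,j-1}$ or, when $i=0$, an $a\times a$ minor of $M$ up to sign. By induction the slope is non-zero, so $D_{i,j}\ne0$ excludes at most one value of $v_{i,j}$. The minors $D_{\delta-1,j}$ are those on $b$ consecutive columns starting anywhere in $[\delta:k-1]$.

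Now expand the minor on the last $b$ columns from the right. It equals $\pm D'\prod_{i=1}^{\delta-1}v_{i,\tau+i}$, where $D'$ is the minor on rows $\{0\}\cup[\delta+1:b-1]$ and columns $[k:\tau]$. Here $D'$ is affine in $v_{0,\tau}$, with slope equal, up to sign, to the non-zero minor of $M'$ on columns $[k:\tau-1]$. So making this last minor non-zero excludes at most one more value for each $v_{i,\tau+i}$.

As $q\ge\tau+1\ge3$, all the choices can be made. Any $b$ consecutive columns of $H$ starting in $[\delta:k]$ are then independent. In particular, the code has dimension $k$, and its first $k$ coordinates form an information set.

\emph{Codewords are well spread.} Let $t<k$ be the first non-zero coordinate of a codeword $\underline{c}$.
\begin{itemize}
\item \emph{Case I}: $t\ge\delta$. The window $[t:t+\tau]$ contains the whole support of $\underline{c}$. This support does not lie in $[t:t+b-1]$, since those columns are independent. As $c_0=0$, check \eqref{eq:bottom} puts the non-zero vector $(c_{\tau+\delta},c_1,\ldots,c_\tau)$ in the kernel of $M$, so its weight is at least $a+1$.
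\item \emph{Case II}: $t<\delta$. Check \eqref{eq:top} with $i=t$ gives a non-zero coordinate in $[t+b:t+\tau]$. The vector $\underline{c}'=(c_1,\ldots,c_\tau)$ is non-zero: it contains that coordinate if $t=0$, and contains $c_t$ otherwise. It lies in the kernel of $M'$, so its weight is at least $a$.

Suppose that $\underline{c}$ has only $a$ non-zero coordinates in $[t:t+\tau]$. Then all of them belong to $\underline{c}'$, and $t\ge1$. The kernel vectors of $M'$ supported on these $a$ coordinates form a line defined over $\fq$, so we may scale $\underline{c}$ to make $\underline{c}'$ a vector over $\fq$. Check \eqref{eq:top} with $i=t$ now gives $\alpha\in\fq$, a contradiction.
\end{itemize}
Lemma~\ref{lem:diag} completes the proof.
\end{proof}

\end{document}
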